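\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\be}{\mathbb E}
\newcommand{\Nr}{\bn_0^r}
\newcommand{\alg}{\mathsf A}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Kil}{\mathsf K}
\newcommand{\Gil}{\mathsf G}
\newcommand{\Lil}{\mathsf L}
\newcommand{\Mil}{\mathsf M}
\newcommand{\NN}{\mathcal N}
\newcommand{\id}{\textup{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\La}{\Lambda}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Positivity conditions for isometric dilations]{On the positivity conditions needed for isometric dilations of product systems of $C^*$-correspondences}
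\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\be$ be a product system of $C^*$-correspondences over $\Nr$. The Popescu condition for a representation of $\be$ is equivalent to a list of inequalities indexed by the subsets of $\{1,\ldots,r\}$. We study which of them can be omitted without losing the existence of an isometric dilation. For every $\be$ it suffices to impose the Popescu condition on two subtuples of length $r-1$. If no fibre of $\be$ vanishes, no weaker choice of subtuples will do. All the inequalities of a given order $k\geq r/2+1$ can also be omitted. This threshold is sharp, and the result appears to be new already for commuting contractions. The analogous statements for the Brehmer--Solel condition are false.
\end{abstract}

\maketitle

Two commuting contractions always dilate to commuting isometries (\cite{Ando}), and three need not (\cite{Par}). The classical remedy is to assume Brehmer's inequalities (\cite{Bre}), one for each subset of the tuple. They yield a dilation of a very special kind, so one may expect that fewer inequalities suffice if any isometric dilation is acceptable. The same question arises for representations of product systems of $C^*$-correspondences over $\Nr$ (\cite{Fow}), where the counterpart of And\^o's theorem is due to B.\,Solel (\cite{So1}).

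A.\,Skalski proved that a representation has an isometric dilation if it satisfies the Popescu condition and the product system has the normal ordering property (\cite{Ska}, Theorem 3.3). The Popescu condition says precisely that the Brehmer type defect operators $\Delta_v$, $v\subset\{1,\ldots,r\}$, are all positive. For commuting contractions S.\,Barik and B.K.\,Das (\cite{BD}) showed that one can omit the inequalities $\Delta_v\geq0$ in which $v$ contains a fixed pair $\{p,q\}$. Earlier cases of this are in \cite{GS}, \cite{GKVW} and \cite{BDHS}, and a version for semigroup representations is in \cite{LS}. For product systems S.\,Barik, M.\,Bhattacharjee and B.\,Solel (\cite{BBS}) obtained such a result for faithful $W^*$-correspondences, assuming that $r-1$ members of the tuple are pure.

We first prove the Barik--Das theorem for arbitrary product systems, with no normal ordering, faithfulness or purity (Theorem \ref{pair}). We then amalgamate dilations corresponding to different pairs $\{p,q\}$. This gives a more general, combinatorial, sufficient condition for a family of inequalities to be omissible (Theorem \ref{main}). It allows one to omit, for example, the inequalities for any collection of disjoint pairs, or those for all sets of a given size $k\geq r/2+1$.

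The second half of the paper provides a necessary condition (Theorem \ref{nec}), which differs from the sufficient one only in the order of two quantifiers. Together they give a complete answer in the two most natural situations (Theorem \ref{class}). Imposing the Popescu condition on a collection of subtuples forces a dilation exactly when it is thereby imposed on two subtuples of length $r-1$. This holds separately for each product system with nonzero fibres. The inequalities whose orders lie in a set $K$ can be omitted for all product systems exactly when $K\subset[r/2+1,r]$ and $K$ contains no two consecutive integers. We do not obtain a characterisation for completely arbitrary families.

The paper is arranged as follows. Section 1 contains the definitions. In Section 2 we construct dilations in which at most one pair fails to doubly commute, and in Section 3 we amalgamate them. Section 4 contains the counterexamples and the classification. Section 5 treats the Brehmer--Solel condition and higher-rank graphs.

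Throughout $r\geq2$, $[r]=\{1,\ldots,r\}$, $\bn=\{1,2,\ldots\}$, and $e_1,\ldots,e_r$ are the generators of $\Nr$. For $u\subset[r]$ put $e(u)=\sum_{i\in u}e_i$, and let $e=e([r])$. For $n\in\Nr$ we write $|n|=\sum_i n_i$, and $n|_u$ is $n$ with the coordinates outside $u$ replaced by $0$. Braces around singletons are often dropped. Inner products are linear in the second variable.

\section{Representations of product systems and their defect operators}

A product system $\be$ over $\Nr$ consists of $C^*$-correspondences $\be(n)$ over a $C^*$-algebra $\alg$ and associative unitary identifications $\be(m)\ot\be(n)=\be(m+n)$ for $m,n\neq0$. We suppress these identifications and write $E_i=\be(e_i)$.

By a \emph{module} we mean a Hilbert space with a representation of $\alg$. A \emph{module map} is a bounded operator intertwining the representations. If $\Hil$ is a module, so is $\be(n)\ot\Hil$, where $\be(0)\ot\Hil$ stands for $\Hil$. A module map $X$ has ampliations $I_n\ot X$, and we abbreviate $I_{e_i}$ to $I_i$. Ampliation preserves products and adjoints, and is weak operator continuous on bounded sets. We use the following standard description of completely contractive covariant representations (\cite{MS}; \cite{Ska}, Section 1, where our $T(n)$ is denoted $\widetilde T(n)$).

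\begin{deft}
A representation $T$ of $\be$ on a module $\Hil$ is a family of contractive module maps $T(n):\be(n)\ot\Hil\to\Hil$ with $T(0)=I$ and $T(m+n)=T(m)(I_m\ot T(n))$. It is isometric (unitary) if all $T(n)$ are isometries (unitaries).
\end{deft}

Equivalently, one prescribes $T_i=T(e_i)$ subject to $T_i(I_i\ot T_j)=T_j(I_j\ot T_i)$. When $\alg=\be(n)=\bc$, with the trivial identifications, this is a tuple of commuting contractions. A submodule $\Gil$ is invariant for $T_i$ if $T_i(E_i\ot\Gil)\subset\Gil$, and reduces $T_i$ if both $\Gil$ and $\Gil^\perp$ are invariant.

\begin{deft}
Let $T$, $V$ be representations on $\Hil$, $\Kil$. A \emph{co-intertwiner} from $T$ to $V$ is a module map $J:\Hil\to\Kil$ such that
\[V(n)^*J=(I_n\ot J)T(n)^*\]
for all $n$ (equivalently, for $n=e_1,\ldots,e_r$). If $V$ is isometric, we call the operator $J^*J$ \emph{dilatable}. If in addition $J^*J=I$, we call $V$ an \emph{isometric dilation} of $T$.
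\end{deft}

Taking direct sums shows that, for a fixed $T$, the dilatable operators form a convex cone.

\begin{tw}[\cite{So1}, Theorem 4.4]\label{solel}
Every representation of a product system over $\bn_0^2$ has an isometric dilation.
\end{tw}

\subsection*{Defect operators}
The formula $\Phi_i(X)=T_i(I_i\ot X)T_i^*$ defines commuting normal completely positive contractions on the von Neumann algebra of module maps on $\Hil$. Their products are $\Phi^n(X)=T(n)(I_n\ot X)T(n)^*$. For $v\subset[r]$ put
\[D_v=\prod_{i\in v}(\id-\Phi_i),\qquad
\Delta_v=\Delta_v(T)=D_v(I)=\sum_{u\subset v}(-1)^{|u|}T(e(u))T(e(u))^*.\]
We call $|v|$ the order of the inequality $\Delta_v\geq0$. Inequalities of order at most one always hold. For a co-intertwiner $J$ from $T$ to $V$ we have
\begin{equation}\label{transfer}
J^*V(n)V(n)^*J=\Phi^n(J^*J),\qquad J^*\Delta_v(V)J=D_v(J^*J).
\end{equation}

The subtuple $(T_c)_{c\in C}$, $C\subset[r]$, satisfies the \emph{Popescu condition} if the operator
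\begin{equation}\label{expand}
\Delta_{C,s}:=\prod_{c\in C}(\id-s^2\Phi_c)(I)=\sum_{v\subset C}s^{2|v|}(1-s^2)^{|C\sm v|}\Delta_v
\end{equation}
is positive for all $s<1$ close to $1$. As in the scalar case (see \cite{Li}, Section 8), this is equivalent to $\Delta_v\geq0$ for all $v\subset C$. One direction is clear from \eqref{expand}. For the other, apply the positive maps $(\id-s^2\Phi_c)^{-1}$, $c\in C\sm v$, and let $s\to1$.

\begin{deft}
Below $\NN$ always denotes a family of subsets of $[r]$, each with at least two elements. It is \emph{omissible} for $\be$ if every representation of $\be$ with $\Delta_v\geq0$ for all $v\notin\NN$ has an isometric dilation.
\end{deft}

Thus Theorem 3.3 of \cite{Ska} says that the empty family is omissible under normal ordering. Note that no inequality of order at least two follows from the others. Indeed, on $\bc^2$ let $T_i$ be nilpotent, equal for all $i\in w$ and of norm $(|w|-1)^{-1/2}$, and let $T_i=I$ for $i\notin w$. Then $\Delta_v\geq0$ fails only for $v=w$.

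\begin{lem}\label{douglas}
Let $B\subset[r]$ and let $X\geq0$ be a module map with $\Phi_b(X)\leq X$ for $b\in B$. Then $X^{1/2}$ is a co-intertwiner from $(T_b)_{b\in B}$ to a representation $(R_b)_{b\in B}$ on the closure of $X^{1/2}\Hil$.
\end{lem}

\begin{proof}
By hypothesis $R_b^*X^{1/2}h=(I_b\ot X^{1/2})T_b^*h$ defines a contractive module map. The expression $(I_b\ot R_{b'}^*)R_b^*X^{1/2}=(I_{e_b+e_{b'}}\ot X^{1/2})T(e_b+e_{b'})^*$ is symmetric in $b,b'$, which gives the commutation relations.
\end{proof}

\section{Poisson kernels and partially doubly commuting dilations}

Let $V$ be an isometric representation on $\Kil$ and put $P_i=V_iV_i^*$. For $i\neq c$, the maps $V_i$ and $V_c$ \emph{doubly commute} if $V_c^*V_i=(I_c\ot V_i)(I_i\ot V_c^*)$. This relation is symmetric in $i,c$. Multiplying by the isometry $V_c$ shows that it is equivalent to
\begin{equation}\label{dc}
P_cV_i=V_i(I_i\ot P_c).
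\end{equation}
If the $V_i$, $i\in u$, doubly commute in pairs, induction gives
\begin{equation}\label{proj}
V(e(u))V(e(u))^*=\prod_{i\in u}P_i,
\end{equation}
with the factors in any order. In particular these projections commute.

Given a co-intertwiner $J$ from $T$ to $V$, put $J_n=V(n)(I_n\ot J)$ and $k(m,n)=J_m^*J_n$. Then
\begin{equation}\label{ker1}
k(l+m,l+n)=I_l\ot k(m,n),\qquad k(0,n)=T(n)(I_n\ot k(0,0)).
\end{equation}
Suppose that $V_c$ doubly commutes with all the other $V_i$. From \eqref{dc} and $P_cJ=J_{e_c}T_c^*$ we get
\begin{equation}\label{PJ}
P_cJ_n=J_n\ \text{ if }n_c>0,\qquad P_cJ_n=J_{n+e_c}(I_n\ot T_c^*)\ \text{ if }n_c=0.
\end{equation}
Hence, first for $n_c=0$ and then by \eqref{ker1} in general,
\begin{equation}\label{ker2}
k(m,n)=k(m,n+e_c)(I_n\ot T_c^*)\quad\text{whenever }m_c>n_c.
\end{equation}
The next lemma is a variant of Theorem 2.7 of \cite{Ska} and of the uniqueness statement following it.

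\begin{lem}\label{minimal}
Let $J$ be a co-intertwiner from $T$ to an isometric representation $V$ on $\Kil$, and let $\Gil$ be the closed span of the ranges of all $J_n$.
\begin{enumerate}
\item If $\Gil=\Kil$ and \eqref{ker2} holds for some $c$, then $V_c$ doubly commutes with all the other $V_i$.
\item If all pairs in $V$ doubly commute, then $\Gil$ reduces $V$, and $(V|_\Gil,J)$ is determined up to unitary equivalence by $T$ and $J^*J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The range of $P_c$ is spanned by the ranges of the $J_m$ with $m_c>0$, so \eqref{ker2} implies \eqref{PJ}. For $i\neq c$ it follows that $P_cV_i(I_i\ot J_n)=P_cJ_{n+e_i}=V_i(I_i\ot P_cJ_n)$. This proves \eqref{dc}.

(ii) Clearly $\Gil$ is invariant. By \eqref{PJ}, $P_c\Gil\subset V_c(E_c\ot\Gil)$, so $V_c^*\Gil\subset E_c\ot\Gil$ for all $c$. Repeated use of \eqref{ker2} and its adjoint expresses $k(m,n)$ through $T$ and $k(m\vee n,m\vee n)=I_{m\vee n}\ot J^*J$. The kernel $k$ determines $(V|_\Gil,J)$.
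\end{proof}

The proof of the following theorem applies Theorem \ref{solel} in two directions and the Poisson kernel of \cite{Pop} and \cite{Ska} in the remaining ones. The limit is taken in the kernels $k$, which makes normal ordering unnecessary.

\begin{tw}\label{pair}
Let $T$ be a representation of an arbitrary product system over $\Nr$. Let $B\subset[r]$ be empty or have two elements, and put $C=[r]\sm B$. The following are equivalent:
\begin{enumerate}
\item $\Delta_v\geq0$ whenever $|v\cap B|\leq1$;
\item $T$ has an isometric dilation in which each $V_c$, $c\in C$, doubly commutes with all the other $V_i$.
\end{enumerate}
In particular, the Popescu condition is equivalent to the existence of a doubly commuting isometric dilation.
\end{tw}

\begin{proof}
If (ii) holds and $|v\cap B|\leq1$, then $\Delta_v=J^*\prod_{i\in v}(I-P_i)J\geq0$ by \eqref{transfer} and \eqref{proj}.

Assume (i) and fix $s\in(0,1)$. By \eqref{expand}, $\Delta_{C,s}\geq0$ and $\Phi_b(\Delta_{C,s})\leq\Delta_{C,s}$ for $b\in B$. Lemma \ref{douglas} and Theorem \ref{solel} provide an isometric representation $(W_b)_{b\in B}$ on a module $\Lil$, and a co-intertwiner $Q$ from $(T_b)_{b\in B}$ to it, with $Q^*Q=\Delta_{C,s}$. If $B=\emptyset$, just take $Q=\Delta_{C,s}^{1/2}$.

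On $\bigoplus_{l\in\bn_0^C}\be(l)\ot\Lil$ define $V^s(n)$ summand by summand as
\[I_{l+n|_C}\ot W(n|_B):\ \be(n)\ot\be(l)\ot\Lil\longrightarrow\be(l+n|_C)\ot\Lil.\]
This is an isometric representation of $\be$. For $c\in C$ the range of $V^s_c$ consists of the summands with $l_c>0$, so \eqref{dc} holds for all $i\neq c$. Put
\[J^sh=\bigoplus_{l\in\bn_0^C}s^{|l|}(I_l\ot Q)T(l)^*h,\qquad h\in\Hil.\]
Then $J^{s*}J^s=\sum_ls^{2|l|}\Phi^l(\Delta_{C,s})=I$. The $l$-th component of $V^s(n)^*J^sh$ equals $s^{|l+n|_C|}(I_{n+l}\ot Q)T(n+l)^*h$. Thus $V^s$ dilates the representation $T^s$ obtained from $T$ by replacing $T_c$ with $sT_c$ for $c\in C$.

The associated kernels $k_s$ consist of contractive module maps. Choose a net $s\to1$ along which every $k_s(m,n)$ converges in the weak operator topology. The limit $k$ is a positive definite kernel of module maps with $k(0,0)=I$. Since $T^s(n)\to T(n)$ in norm, $k$ satisfies \eqref{ker1}, and also \eqref{ker2} for $c\in C$.

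Take a Kolmogorov decomposition $k(m,n)=J_m^*J_n$, where the maps $J_n:\be(n)\ot\Hil\to\Kil$ have ranges spanning $\Kil$. Every finite section of $k$ is a positive operator commuting with $\alg$. Hence $\Kil$ has a module structure for which the $J_n$ are module maps. By \eqref{ker1} the formula $V(l)(I_l\ot J_n)=J_{l+n}$ defines an isometric representation. The isometry $J_0$ is a co-intertwiner, because for all $l,n$
\[(I_l\ot J_n)^*V(l)^*J_0=T(l+n)^*=(I_l\ot J_n)^*(I_l\ot J_0)T(l)^*.\]
Lemma \ref{minimal} (i) now gives (ii).
\end{proof}

\begin{cor}\label{relative}
Let $T$ be any representation, $p\neq q$, and let $X$ be a module map with $D_u(X)\geq0$ for all $u\not\supset\{p,q\}$. Then $X=J^*J$ for a co-intertwiner $J$ to an isometric representation in which all pairs, except possibly $V_p,V_q$, doubly commute.
\end{cor}

\begin{proof}
Lemma \ref{douglas} applies with $B=[r]$. By \eqref{transfer} the resulting representation $R$ has $\Delta_u(R)\geq0$ for $u\not\supset\{p,q\}$. Dilate $R$ by Theorem \ref{pair} and compose the two co-intertwiners.
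\end{proof}

\section{Amalgamation of dilations}

Fix a representation $T$. We split the identity according to the directions in which $T$ is pure, as is customary in models for Brehmer tuples (\cite{Tim}, \cite{BD}). In our situation the pieces need not be positive.

For $n\in(\bn_0\cup\{\infty\})^r$ let $\Theta(n)$ be the strong limit of the decreasing net $\Phi^m(I)$, where $m\in\Nr$, $m\leq n$. By normality $\Phi_i(\Theta(n))=\Theta(n+e_i)$. On the linear span of the $\Theta(n)$ the pointwise strong limits $\Psi_i=\lim_k\Phi_i^k$ therefore exist, and $\Psi_i$ replaces $n_i$ by $\infty$. On this span all the $\Phi_i$ and $\Psi_j$ are positive and commute, and $\Phi_i\Psi_i=\Psi_i^2=\Psi_i$. Put
\[X_v=\prod_{i\in v}(\id-\Psi_i)\prod_{i\notin v}\Psi_i\,(I),\qquad\text{so that}\qquad I=\sum_{v\subset[r]}X_v.\]

\begin{lem}\label{strata}
Suppose that $\Delta_v\geq0$. Then $D_u(X_v)\geq0$ for all $u$, and $D_u(X_v+X_{v\cup q})\geq0$ whenever $q\notin u\cup v$. In particular $X_v$ is dilatable.
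\end{lem}

\begin{proof}
Both operators have the form $\prod_i\Gamma_i\,(I)$, where $\Gamma_i\in\{\id-\Phi_i,\id-\Psi_i\}$ for $i\in v$, and $\Gamma_i\in\{0,\Psi_i,\id\}$ for $i\notin v$. Since $(\id-\Psi_i)(Y)=\sum_{k\geq0}\Phi_i^k(\id-\Phi_i)(Y)$, we may replace the factors $\id-\Phi_i$ in $\Delta_v$ by $\id-\Psi_i$, one at a time, without losing positivity. The remaining factors are positive maps. The last claim follows from Corollary \ref{relative}.
\end{proof}

The next lemma is the key step. It was suggested by the orthogonality relations behind G.\,Knese's kernel decompositions on the polydisc (\cite{Kne}), although the proof does not use them.

\begin{lem}\label{glue}
Let $B\subset w\subset[r]$, $|B|\geq2$, and suppose that $\Delta_{w\sm b}\geq0$ for all $b\in B$. Then
\[(|B|-1)X_w+\sum_{b\in B}X_{w\sm b}\]
is dilatable.
\end{lem}

\begin{proof}
Fix $p\in B$. For $q\in B\sm p$ let $Y_q=X_w+X_{w\sm p}+X_{w\sm q}$. If $q\notin u$, then Lemma \ref{strata} gives $D_u(X_{w\sm q}+X_w)\geq0$ and $D_u(X_{w\sm p})\geq0$. So $D_u(Y_q)\geq0$, and by symmetry the same holds if $p\notin u$. Corollary \ref{relative} yields an isometric representation $V^q$ on $\Kil^q$ and a co-intertwiner $J^q$ with $J^{q*}J^q=Y_q$. All pairs in $V^q$ doubly commute, except possibly the one indexed by $p,q$.

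We first find a part common to all the $V^q$. Fix $q$, write $V=V^q$, and let $\Pi$ be the limit of the decreasing projections $\Pi_k=V(ke_p)V(ke_p)^*$. The range of each $\Pi_k$ is invariant for $V$, hence so is $\Pi\Kil^q$. Iterating double commutativity gives $\Pi_kV_i=V_i(I_i\ot\Pi_k)$ for $i\neq p,q$. Also $\Pi_{k+1}V_p=V_p(I_p\ot\Pi_k)$. Thus $\Pi\Kil^q$ reduces $V_c$ for every $c\neq q$.

For these $c$ the range projection of the restriction of $V_c$ to $\Pi\Kil^q$ is the restriction of $P_c$. For $c=p$ it is the identity. Hence \eqref{dc} holds on $\Pi\Kil^q$ for all $c\neq q$ and $i\neq c$, so all pairs in the restricted representation doubly commute.

By invariance, $\Pi J^q$ is a co-intertwiner to this restriction. By \eqref{transfer},
\[J^{q*}\Pi J^q=\Psi_p(Y_q)=X_{w\sm p},\]
which does not depend on $q$. Apply Lemma \ref{minimal} (ii) to $\Pi J^q$. It allows us to regard all the $\Kil^q$ as containing one submodule $\Gil$ with the following properties:
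\begin{enumerate}
\item $\Gil$ is invariant for $V^q$, and reduces $V^q_i$ for $i\neq q$;
\item $V^q|_\Gil$ and $P_\Gil J^q$ do not depend on $q$;
\item $J^{q*}P_\Gil J^q=X_{w\sm p}$.
\end{enumerate}

Now form $\Kil=\Gil\oplus\bigoplus_{q\in B\sm p}(\Kil^q\ominus\Gil)$. By (ii) there are module maps $U_i:E_i\ot\Kil\to\Kil$ agreeing with $V_i^q$ on each $E_i\ot\Kil^q$. They satisfy the commutation relations, since the $\Kil^q$ are invariant and span $\Kil$. By (i), $\Kil^q\ominus\Gil$ is invariant for $U_i$ whenever $q\neq i$. So $U_i$ is the direct sum of its restrictions to these summands and to their complement, which is $\Kil^i$ if $i\in B\sm p$ and $\Gil$ otherwise. Hence each $U_i$ is an isometry.

Again by (ii), there is a module map $J:\Hil\to\Kil$ with $P_{\Kil^q}J=J^q$ for all $q$. The identity $J^*U_i=T_i(I_i\ot J^*)$ holds on each $E_i\ot\Kil^q$, so $J$ is a co-intertwiner. Finally
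\[J^*J=X_{w\sm p}+\sum_{q\in B\sm p}(Y_q-X_{w\sm p})=(|B|-1)X_w+\sum_{b\in B}X_{w\sm b}.\qedhere\]
\end{proof}

\begin{deft}
A \emph{weight} on $\NN$ is a family of numbers $\theta(w,p)\geq0$ ($w\in\NN$, $p\in w$) such that $\theta(w,p)=0$ if $w\sm p\in\NN$, and
\begin{equation}\label{load}
\sum_{(w,p):\ w\sm p=v}\theta(w,p)\leq1\qquad\text{for every }v\subset[r].
\end{equation}
For $q\in[r]$ the weight is \emph{$q$-sufficient} if
\begin{equation}\label{suff}
\sum_{p\in w\sm q}\theta(w,p)\geq1\qquad\text{whenever }q\in w\in\NN.
\end{equation}
\end{deft}

\begin{tw}\label{main}
Suppose that $\NN$ carries a weight which is $q$-sufficient for all $q\in[r]$. Let $T$ be a representation of an arbitrary product system of $C^*$-correspondences over $\Nr$, with $\Delta_v\geq0$ for all $v\notin\NN$. Then $T$ has an isometric dilation.
\end{tw}

\begin{proof}
Fix $w\in\NN$ and put $B_t=\{p\in w:\theta(w,p)>t\}$ for $t\geq0$. By \eqref{suff},
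\[\int_0^\infty\max(|B_t|-1,0)\,dt=\sum_{p\in w}\theta(w,p)-\max_{p\in w}\theta(w,p)\geq1.\]
So there is $t_w>0$ with $|B_t|\geq2$ for $t<t_w$ and $\int_0^{t_w}(|B_t|-1)\,dt=1$. If $p\in B_t$ then $w\sm p\notin\NN$, so Lemma \ref{glue} applies to $B_t$ for $t<t_w$. Integration over $[0,t_w]$ is here a finite positive linear combination. It shows that
\[Z_w=X_w+\sum_{p\in w}\min(\theta(w,p),t_w)\,X_{w\sm p}\]
is dilatable. By \eqref{load}, $I-\sum_{w\in\NN}Z_w$ is a combination of the $X_v$, $v\notin\NN$, with nonnegative coefficients. These $X_v$ are dilatable by Lemma \ref{strata}. Hence so is $I$.
\end{proof}

\section{Representations without isometric dilations}

We begin with a finite-dimensional configuration which does not involve $\be$. Random signs have been used for counterexamples in this area since \cite{Var}. We need the following estimate (\cite{Tro}, Theorem 4.1.1). If $A_c$ are finitely many $L\times L$ matrices with $\|\sum A_cA_c^*\|\leq N$ and $\|\sum A_c^*A_c\|\leq N$, and $\epsilon_c$ are independent uniform signs, then the expectation of $\|\sum\epsilon_cA_c\|$ is at most $\sqrt{2N\log(2L)}$.

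\begin{prop}\label{config}
Suppose that, for some $q$, the family $\NN$ has no $q$-sufficient weight. Then there are $\bar n\in\Nr$, finite-dimensional Hilbert spaces $\Mil_n$ \textup{(}$n\in\Nr$\textup{)} which vanish unless $n\leq\bar n$, and contractions $\rho_{m,n}:\Mil_n\to\Mil_m$ \textup{(}$m\leq n$\textup{)} with $\rho_{n,n}=I$ and $\rho_{l,m}\rho_{m,n}=\rho_{l,n}$, such that:
\begin{enumerate}
\item $\sum_{u\subset v}(-1)^{|u|}\|\rho_{n-e(u),n}x\|^2\geq0$ for all $v\notin\NN$, $n\geq e(v)$ and $x\in\Mil_n$;
\item there is no family of isometries $j_n$ from the spaces $\Mil_n$, $n\leq\bar n$, into one Hilbert space with $j_m^*j_n=\rho_{m,n}$ for $m\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $q=r$. An injective choice of a set $w\sm p\notin\NN$, $p\in w\sm r$, for each $w\in\NN$ containing $r$ would give an $r$-sufficient weight with values $0$ and $1$. So no such choice exists, and in particular $r\geq3$. By Hall's marriage theorem there is a family $\mathcal M\subset\NN$ of sets containing $r$ such that
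\[\mathcal F=\{w\sm p:\ w\in\mathcal M,\ p\in w\sm r\}\sm\NN\]
has fewer than $\mu:=|\mathcal M|$ members. Let $\delta(u)=-1$ if $u\in\mathcal M$, let $\delta(u)=1$ if $u\in\mathcal F$ or $r\notin u$, and let $\delta(u)=0$ otherwise. For $v\notin\NN$ and $w\supset v$ we have
\begin{equation}\label{interval}
\sum_{v\subset u\subset w}\delta(u)<0\quad\Longrightarrow\quad r\in v\ \text{ and }\ |w\sm v|\geq2.
\end{equation}
Indeed, if $r\notin v$, each negative term $\delta(u)$ is cancelled by $\delta(u\sm r)$. If $r\in v$ and $|w\sm v|\leq1$, a negative term occurs only when $w\in\mathcal M$, and then $v\in\mathcal F$.

\smallskip
\emph{The construction.} Let $N$ be a large integer and put
\[\Omega=\{c\in\bn^r:\ c_r=1,\ c_1+\cdots+c_{r-1}=N\},\qquad\bar n=(N,\ldots,N,1).\]
For a two-element set $\alpha\subset[r-1]$, an \emph{$\alpha$-line} is a maximal set of points of $\Omega$ agreeing outside $\alpha$. Each line has at most $N$ points. The number of $\alpha$-lines is $L=\binom{N-2}{r-3}$, and $|\Omega|=\binom{N-1}{r-2}=L(N-1)/(r-2)$.

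A \emph{type} is a pair $\tau=(\alpha,v)$ with $\alpha$ as above and $r\in v\subset[r]\sm\alpha$. Let $\nu$ be the number of types. We introduce two kinds of symbols, each with a position in $\Nr$ and a mass:
\begin{itemize}
\item \emph{private} symbols $(c,u)$, where $c\in\Omega$ and $u\subset[r]$, with position $c|_u$ and mass $\delta(u)$;
\item \emph{shared} symbols $(\tau,\ell)$, where $\tau=(\alpha,v)$ is a type and $\ell$ is an $\alpha$-line, with position $c|_v$ (the same for all $c\in\ell$) and mass $1$.
\end{itemize}
Write $g(\tau,c)$ for the shared symbol of type $\tau$ whose line contains $c$.

Given signs $\epsilon(\tau,c)$ and types $\tau\neq\tau'$, consider the $L\times L$ matrix
\[A^{\tau,\tau'}_{\ell,\ell'}=\sum_{c\in\ell\cap\ell'}\epsilon(\tau,c)\epsilon(\tau',c).\]
For independent uniform signs this is a sum of matrix units, one for each $c$, with independent uniform signs. At most $N$ of them lie in any row or column. By the quoted estimate we can fix the signs so that
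\begin{equation}\label{signs}
\sum_{\tau\neq\tau'}\|A^{\tau,\tau'}\|\leq\nu^2\sqrt{2N\log(2L)}.
\end{equation}

Take a vector space with a basis $(f_g)$ indexed by the symbols, and the Hermitian form $[x,y]=\sum_g\textup{mass}(g)\,\overline{x_g}\,y_g$. Let $\pi_n$ be the coordinate projection onto the span of the $f_g$ with position $\leq n$. For $c\in\Omega$ put
\[\xi_c=\sum_{u\subset[r]}f_{(c,u)}+\sqrt\mu\,\sum_\tau\epsilon(\tau,c)f_{g(\tau,c)}.\]
For $0\leq n\leq\bar n$ define a subspace $F_n$ as follows. If $n_r=0$, it is the range of $\pi_n$. If $n_r=1$, it is spanned by the vectors $\pi_n\xi_c$ with $c\geq n$, and by the $f_g$ with $g$ shared and of position exactly $n$. In all cases $\pi_mF_n\subset F_m$ for $m\leq n$.

\smallskip
\emph{Proof of \textup{(i)}.} We claim that for $v\notin\NN$, $e(v)\leq n\leq\bar n$ and $x\in F_n$,
\begin{equation}\label{claim}
\sum_{u\subset v}(-1)^{|u|}[\pi_{n-e(u)}x,\pi_{n-e(u)}x]\geq0.
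\end{equation}
By inclusion and exclusion, the left side is the sum of $\textup{mass}(g)|x_g|^2$ over the symbols whose position is $\leq n$ and agrees with $n$ on $v$. If $n_r=0$, all these masses are $1$.

Let $n_r=1$. Write $x=\sum_{c\geq n}a_c\pi_n\xi_c+x'$, where $x'$ involves only shared symbols of position $n$. For $c\geq n$ put $w=\{i:c_i=n_i\}$. The private symbols $(c,u)$ contribute $|a_c|^2\sum_{v\subset u\subset w}\delta(u)$, which is at least $-\mu|a_c|^2$.

Suppose that this contribution is negative. By \eqref{interval} there is a type $\tau=(\alpha,v)$ with $\alpha\subset w\sm v$. The symbol $g=g(\tau,c)$ has position $c|_v=n|_v$, so it occurs in our sum. This position differs from $n$ on $\alpha$, so $x'_g=0$. Since $c$ and $n$ agree on $\alpha$, the point $c$ is the only one on its $\alpha$-line which is $\geq n$. Therefore $|x_g|^2=\mu|a_c|^2$, and different points $c$ lead to different symbols $g$. This proves \eqref{claim}.

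For $v=\emptyset$, \eqref{claim} says that the form is positive semidefinite on $F_n$. Let $\Mil_n$ be the quotient by the null vectors. The case $|v|=1$ shows that the maps $\pi_m$ induce contractions $\rho_{m,n}$. Now \eqref{claim} is (i).

\smallskip
\emph{Proof of \textup{(ii)}.} Suppose that the isometries $j_n$ exist. Put
\[\eta_c=\pi_{c-e_r}\xi_c=\sum_{u\not\ni r}f_{(c,u)},\qquad x_c=j_c\xi_c,\qquad y_c=j_{c-e_r}\eta_c.\]
As $y_c$ is the projection of $x_c$ onto the range of $j_{c-e_r}$,
\[\|x_c-y_c\|^2=[\xi_c,\xi_c]-[\eta_c,\eta_c]=|\mathcal F|-\mu+\mu\nu\leq\mu\nu-1.\]
The vector $\eta_c$ also lies in $F_{\bar n-e_r}$. The projection of $j_{\bar n-e_r}\eta_c$ onto the range of $j_{c-e_r}$ is $y_c$, and the two have equal norms. Hence $y_c=j_{\bar n-e_r}\eta_c$. So the $y_c$ are mutually orthogonal, with $\|y_c\|^2=2^{r-1}$.

For a shared symbol $g$ of position $n$ consider the unit vector $h_g=j_nf_g$. Then $\langle h_{g(\tau,c)},x_c\rangle=\sqrt\mu\,\epsilon(\tau,c)$. Thus $z_c=\sqrt\mu\sum_\tau\epsilon(\tau,c)h_{g(\tau,c)}$ satisfies $\langle z_c,x_c\rangle=\mu\nu$. Expanding $\|x_c-y_c-z_c\|^2\geq0$ gives
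\begin{equation}\label{gap}
1\leq\bigl(\|z_c\|^2-\mu\nu\bigr)+2\,\textup{Re}\,\langle z_c,y_c\rangle.
\end{equation}
We sum over $c\in\Omega$. For the first term,
\[\sum_c\bigl(\|z_c\|^2-\mu\nu\bigr)=\mu\sum_{\tau\neq\tau'}\sum_{\ell,\ell'}A^{\tau,\tau'}_{\ell,\ell'}\langle h_{(\tau,\ell)},h_{(\tau',\ell')}\rangle\leq\mu L\sum_{\tau\neq\tau'}\|A^{\tau,\tau'}\|.\]
For the second, orthogonality of the $y_c$ gives
\[\Bigl|\sum_c\langle z_c,y_c\rangle\Bigr|\leq\sqrt\mu\sum_{(\tau,\ell)}\Bigl\|\sum_{c\in\ell}\epsilon(\tau,c)y_c\Bigr\|\leq\nu L\sqrt{2^{r-1}\mu N}.\]
Dividing by $L$ and using \eqref{signs} and \eqref{gap}, we obtain
\[\frac{N-1}{r-2}\leq\mu\nu^2\sqrt{2N\log(2L)}+2\nu\sqrt{2^{r-1}\mu N}.\]
Here $L\leq N^r$, while $\mu$ and $\nu$ do not depend on $N$. For large $N$ this is a contradiction.
\end{proof}

Call $\NN$ \emph{upward closed} if it contains all supersets of its members. Assuming the inequalities outside such a family is the same as imposing the Popescu condition on a collection of subtuples.

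\begin{tw}\label{nec}
Let $\NN$ be omissible for $\be$. Suppose that either
\begin{itemize}
\item[(a)] $\be$ has a unitary representation on a nonzero module, or
\item[(b)] $\NN$ is upward closed and $\be(n)\neq0$ for all $n$.
\end{itemize}
Then for each $q\in[r]$ the family $\NN$ carries a $q$-sufficient weight.
\end{tw}

\begin{proof}
Suppose not, and take the data of Proposition \ref{config}. Define commuting contractions $S_i$ on $\Mil=\bigoplus_{n\in\mathbb Z^r}\Mil_{n\vee0}$ by letting $S_i^*$ map the summand $n$ to the summand $n-e_i$ via $\rho_{(n-e_i)\vee0,\,n\vee0}$. The operator $\Delta_v(S)$ is block diagonal. If $n_i\leq0$ for some $i\in v$, its $n$-th block vanishes, since the terms for $u$ and $u\cup i$ cancel. If $v\notin\NN$, the other blocks are positive by Proposition \ref{config} (i).

In case (a) let $U$ be a unitary representation on $\Gil\neq0$. In case (b) let $U$ be the Fock representation on $\Gil=\bigoplus_l\be(l)\ot\Lil$, where $\alg$ acts faithfully on $\Lil$. (This is the representation $V^s$ from the proof of Theorem \ref{pair}, for $B=\emptyset$.) In both cases $U$ is isometric and doubly commuting, and $\be(\bar n)\ot\Gil\neq0$. Define a representation on $\Gil\ot\Mil$ by $T(n)=U(n)\ot S^n$.

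Let $v\notin\NN$ and $v'\subset v$. Consider the joint eigenspace on which $U_iU_i^*$ is $1$ for $i\in v'$ and $0$ for $i\in v\sm v'$. By \eqref{proj}, $\Delta_v(T)$ acts there as $I\ot\Delta_{v'}(S)$. In case (a) only $v'=v$ occurs, and in case (b) $v'\notin\NN$. So $\Delta_v(T)\geq0$, and by omissibility $T$ has an isometric dilation $V$ on some $\Kil\supset\Gil\ot\Mil$.

Choose a unit vector $\zeta\in\be(\bar n)\ot\Gil$. For $0\leq n\leq\bar n$ let $\zeta_n=(I_{\bar n-n}\ot U(n))\zeta$, a unit vector in $\be(\bar n-n)\ot\Gil$. Regard $\Mil_n$ as the $n$-th summand of $\Mil$, and define isometries $j_nx=V(\bar n-n)(\zeta_n\ot x)$. For $m\leq n$, $x\in\Mil_n$ and $y\in\Mil_m$,
\begin{align*}
\langle j_nx,j_my\rangle&=\langle\zeta_n\ot x,(I_{\bar n-n}\ot T(n-m))(\zeta_m\ot y)\rangle\\
&=\langle x,S^{n-m}y\rangle=\langle\rho_{m,n}x,y\rangle.
\end{align*}
This contradicts Proposition \ref{config} (ii).
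\end{proof}

Condition (a) holds in particular for the trivial product system, so all parts of the next theorem apply to commuting contractions.

\begin{tw}\label{class}
Let $\be$ be a product system of $C^*$-correspondences over $\Nr$.
\begin{enumerate}
\item Suppose that $\be(n)\neq0$ for all $n$. An upward closed family is omissible if and only if some pair $\{p,q\}$ is contained in all its members.
\item Suppose that \textup{(a)} holds and let $K\subset\{2,\ldots,r\}$. The family $\{w:|w|\in K\}$ is omissible if and only if $K$ contains no two consecutive integers and $k\geq r/2+1$ for all $k\in K$.
\item Suppose that \textup{(a)} holds. A family of two-element sets is omissible if and only if its members are pairwise disjoint.
\end{enumerate}
The `if' parts hold for every $\be$.
\end{tw}

\begin{proof}
(i) Sufficiency is Theorem \ref{pair}. Conversely, let $\NN\neq\emptyset$ be upward closed and omissible. Then $[r]\in\NN$. By Theorem \ref{nec} there is a $1$-sufficient weight, so $[r]\sm p\notin\NN$ for some $p$. There is also a $p$-sufficient weight, so $[r]\sm q\notin\NN$ for some $q\neq p$. By upward closure every member of $\NN$ contains $p$ and $q$.

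(ii) If $K$ is as stated, put $\theta(w,p)=1/(|w|-1)$. Then \eqref{suff} holds for all $q$, and \eqref{load} reads $r-k+1\leq k-1$ for $k\in K$. So Theorem \ref{main} applies.

Conversely, take a $1$-sufficient weight and $k\in K$. It does not vanish on the sets of size $k$, so $k-1\notin K$. Sum \eqref{suff} over the sets of size $k$ containing $1$ and use \eqref{load}. This gives $\binom{r-1}{k-1}\leq\binom{r-1}{k-2}$, that is, $k\geq r/2+1$.

(iii) For disjoint pairs apply Theorem \ref{main} with $\theta=1$. If two pairs share an element $q$, a $q$-sufficient weight would violate \eqref{load} at $v=\{q\}$.
\end{proof}

\section{The Brehmer--Solel condition and higher-rank graphs}

\subsection*{The Brehmer--Solel condition}
By Theorem 3.5 of \cite{So2}, a representation has a regular isometric dilation if and only if all the operators
\[\Delta'_v=\sum_{u\subset v}(-1)^{|u|}I_{e(v\sm u)}\ot T(e(u))^*T(e(u)),\qquad v\subset[r],\]
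are positive. A tuple of commuting contractions has an isometric dilation exactly when it has a unitary one, and this property passes to adjoints. So for such tuples Theorem \ref{class} holds with $\Delta_v'$ in place of $\Delta_v$. For general product systems even the single inequality of top order cannot be omitted.

\begin{prop}
Let $r\geq3$ and $\be(n)=\bigotimes_{i=1}^r(\bc^2)^{\ot n_i}$, where the product concatenates the tensor factors of each colour $i$. There is a finite-dimensional representation of $\be$ with $\Delta_v'\geq0$ for all $v\neq[r]$ and with no isometric dilation.
\end{prop}

\begin{proof}
Let $t=(r-1)^{-1/2}$. Let $\gamma_i$ act on $\be(e)$ as $\textup{diag}(1,-1)$ on the factor of colour $i+1$ (mod $r$). Put
\[\Hil=\be(e)\oplus\bigoplus_{i=1}^r\Hil_i,\qquad\Hil_i=\bigoplus_{u\subset[r]\sm i}\be(2e_i+e(u)).\]
For a summand $\be(n)$ of $\Hil_i$, let $T_k$ identify $E_k\ot\be(n)$ with $\be(n+e_k)$ if $n_k=0$, and vanish there otherwise. On $E_k\ot\be(e)$ let $T_k=t(I_k\ot\gamma_k)$, with values in $\be(e+e_k)\subset\Hil_k$. Each $T_k$ is a contraction. The commutation relations hold on each $\Hil_i$, and products of two $T_k$ vanish on $\be(e)$. So $T$ is a representation. The operator $\Delta'_v$ is the scalar $0$ or $1$ over each summand of $\Hil_i$, and $1-|v|t^2$ over $\be(e)$. It is therefore positive for $v\neq[r]$.

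Suppose that $V$ is an isometric dilation. Define isometries on $\be(2e)$ by
\[j_0=V(e)|_{\be(e)\ot\be(e)},\qquad j_i=V(e-e_i)|_{\be(e-e_i)\ot\be(e+e_i)}\quad(i\in[r]).\]
Then $j_i^*j_0=t\Gamma_i$, where $\Gamma_i=I_e\ot\gamma_i$. The map $T(e-e_i)$ is isometric on $\be(e-e_i)\ot\be(2e_i)$, so $V(e-e_i)$ agrees with it there. Thus $j_i$ is also the restriction of $V(2e-2e_i)$ to $\be(2e-2e_i)\ot\be(2e_i)$.

It follows that for distinct $i,k\in[r]$ the operator $j_i^*j_k$ has the form $I_{2e-2e_i-2e_k}\ot Y$. It acts only on the factors of colours $i$ and $k$. Since $r\geq3$, one of the colours $i+1$, $k+1$ lies outside $\{i,k\}$, and so $\Gamma_ij_i^*j_k\Gamma_k$ has trace zero. Hence for $R=\sum_{i=1}^rj_i\Gamma_i$ the normalised trace of $R^*R$ is $r$. But $R^*j_0=rtI$, so $R^*R\geq r^2t^2I$. As $r^2t^2>r$, this is a contradiction.
\end{proof}

\subsection*{Higher-rank graphs}
Let $\La$ be a rank-$r$ graph and $\be(\La)$ its product system (\cite{RS}). We use the terminology of Section 4 of \cite{Ska}. By Lemma 4.5 and Theorem 4.2 there, representations of $\be(\La)$ correspond to $\La$-contractions $(V_\lambda)_{\lambda\in\La}$, and isometric representations to Toeplitz $\La$-families. Under this correspondence $T(n)T(n)^*=\sum_{\lambda\in\La^n}V_\lambda V_\lambda^*$. Theorem \ref{main} thus gives the following result, in which $\La$ need not be finitely aligned.

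\begin{cor}
Let $\NN$ be as in Theorem \ref{main}, and let $(V_\lambda)$ be a $\La$-contraction on $\Hil$ such that
\[\sum_{0\leq n\leq e(v)}(-1)^{|n|}\sum_{\lambda\in\La^n}V_\lambda V_\lambda^*\geq0\qquad\text{for all }v\notin\NN.\]
Then there is a Toeplitz $\La$-family $(W_\lambda)$ on a Hilbert space containing $\Hil$ with $W_\lambda^*|_\Hil=V_\lambda^*$ for all $\lambda\in\La$.
\end{cor}

If $\La$ has paths of every shape, then Theorem \ref{class} (i) applies to $\be(\La)$. So for each such graph the Popescu condition on two sets of $r-1$ colours is the weakest hypothesis of its kind which guarantees a dilation.

\end{document}
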